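\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\title{{\bf A short proof of the existence of $N$-modal steady water waves}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kozlov and Lokharu that there are small-amplitude periodic gravity waves with vorticity composed of any prescribed number of modes. It uses a stream with an explicitly solvable dispersion equation, a parity argument, and a single reduction of the nonlinear problem. For a dense set of wave numbers, no restriction on the relative sizes of the amplitudes is needed.
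\end{abstract}

\section{Introduction}

Periodic gravity waves with a general vorticity distribution were constructed by Dubreil-Jacotin \cite{DJ} for small amplitudes and by Constantin and Strauss \cite{CS} for large ones. These waves ride on unidirectional flows and have one crest per period. On a stream with counter-currents the dispersion equation can have several roots, and one may look for $N$-modal waves, whose profile is to leading order a sum of $N$ cosines. Ehrnstr\"om, Escher and Wahl\'en \cite{EEW} found such waves for $N=2$, and Ehrnstr\"om and Wahl\'en \cite{EW} for $N=3$, in both cases with affine vorticity. Aasen and Varholm \cite{AV} showed that the linearized problem in this class can have a kernel of arbitrarily large dimension, but the class offers only a few bifurcation parameters. Kozlov and Lokharu \cite{KL} reached every $N$ by perturbing the vorticity function so that the roots of the dispersion equation move independently. Later work on flows with counter-currents includes non-symmetric waves \cite{KL2} and global bifurcation \cite{V,WW}. We know of no other proof of the theorem of \cite{KL}.

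Our aim is to prove that theorem more simply. We keep the main idea of \cite{KL}, which is to use the roots as parameters, and change the three steps that implement it. First, we choose the linear vorticity so that the linearized surface condition is the Neumann condition. The spectrum is then explicit, and no asymptotics or interlacing are needed to count the negative eigenvalues. Second, we solve the inverse spectral problem by a parity argument. The layers of the stream affected by the perturbation form mirror pairs with one exception, and only the exceptional layer has to be examined. This replaces the trigonometric sums and the case distinctions of \cite{KL}. Third, we pass from the free-boundary problem to $N$ scalar equations by one application of the implicit function theorem. The intermediate system of differential equations in \cite{KL}, with the projectors and a priori estimates leading to it, is not required. Besides the implicit function theorem and the contraction principle, we use only classical Sturm--Liouville, Schauder and Fredholm theory.

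Sect.~2 describes the problem, the stream and its dispersion equation. The inverse spectral problem is solved in Sect.~3. The main result, Theorem~\ref{main}, is stated and proved in Sect.~4.

\section{Statement of the Problem}

We consider steady two-dimensional motion of water between a flat bottom $y=0$ and a free surface $y=\eta(x)>0$, without surface tension. The mass flux and the acceleration of gravity are scaled to one, as in \cite{KL}. The stream function $\psi$ and the profile $\eta$ satisfy
\begin{equation}\label{P}
\begin{aligned}
&\Delta\psi+\omega(\psi)=0 &&\text{for } 0<y<\eta(x),\\
&\psi=0 &&\text{on } y=0,\\
&\psi=1,\quad |\nabla\psi|^2+2\eta=3r &&\text{on } y=\eta(x),
\end{aligned}
\end{equation}
where $\omega\in C^\infty(\RR)$ is the vorticity function and $r$ is the Bernoulli constant. An integer $N\ge1$, a depth $d>0$ and a H\"older exponent $\alpha\in(0,1)$ are fixed throughout. The substitution $z=yd/\eta(x)$ maps the fluid domain onto the strip $S=\RR\times(0,d)$.

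\subsection{Stream solutions}

A stream solution is a solution of the form $\psi=u(y)$, $\eta=d$. This means that
\begin{equation}\label{stream}
u''+\omega(u)=0,\qquad u(0)=0,\quad u(d)=1,\qquad 3r=u'(d)^2+2d .
\end{equation}
Following \cite{KL}, we take vorticity functions
\begin{equation}\label{vort}
\omega(p)=bp+\delta_1\omega_1(p)+\dots+\delta_N\omega_N(p),
\end{equation}
where $\delta\in\RR^N$ is small and $\omega_1,\dots,\omega_N\in C_0^\infty(0,1)$ will be selected in Sect.~3. Our choice of the slope is
\begin{equation}\label{a}
b=a^2,\qquad\text{where}\qquad \tan ad=a^3,\quad N\pi<ad<(N+\tfrac12)\pi .
\end{equation}
Such an $a$ exists because the tangent runs from $0$ to $+\infty$ on this interval. For $\delta=0$ the stream solution is
\[
u_0(z)=\frac{\sin az}{\sin ad},\qquad\text{and}\qquad u_0'(d)=a\cot ad=\frac1b .
\]
The solution of $u''+\omega(u)=0$ with $u(0)=0$ and given $u'(0)$ exists on all of $\RR$. At $\delta=0$ the derivative of $u(d)$ with respect to $u'(0)$ is $a^{-1}\sin ad\ne0$. Hence for small $\delta$ there is a unique stream solution $u$ near $u_0$. It is smooth in $(z,\delta)$, and $u'(d)>0$.

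\subsection{Linear approximation}

As we check in Sect.~4.1, the linearization of \eqref{P} at a stream solution is the operator
\begin{equation}\label{L}
L\Phi=\bigl(\Delta\Phi+\omega'(u)\Phi,\ (\Phi_z-\kappa\Phi)|_{z=d}\bigr),
\qquad \kappa=\frac1{u'(d)^2}-\frac{\omega(1)}{u'(d)},
\end{equation}
acting on functions $\Phi(x,z)$ in $S$ that vanish at $z=0$. Note that $\omega(1)=b$ for all $\delta$. The associated dispersion equation is the eigenvalue problem
\begin{equation}\label{SL}
-\phi''-\omega'(u)\phi=\mu\phi,\qquad \phi(0)=0,\quad \phi'(d)=\kappa\phi(d).
\end{equation}
Its eigenvalues $\mu_1<\mu_2<\dots$ are simple, and its eigenfunctions $\phi_j$ form an orthogonal basis of $L^2(0,d)$; see \cite[Ch.~5]{T}. Each $\mu_j$ is smooth in $\delta$. Indeed, it is determined by the condition that the Pr\"ufer angle at $z=d$ equals $\operatorname{arccot}\kappa+(j-1)\pi$, and this angle has a positive derivative in $\mu$. The condition at $z=d$ forces $\phi_j(d)\neq0$, so we may normalize by
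\begin{equation}\label{norm}
\phi_j(d)=-u'(d).
\end{equation}
Then $\phi_j$ is also smooth in $\delta$.

\begin{proposition}\label{spec}
Put $\nu_j=(j-\frac12)\pi/d$. For $\delta=0$ we have $\mu_j=\nu_j^2-b$, and $\phi_j$ is a multiple of $\sin\nu_jz$. For all small $\delta$ we have $\mu_N<0<\mu_{N+1}$.
\end{proposition}

\begin{proof}
At $\delta=0$ we have $\omega'=b$ and $\kappa=b^2-b^2=0$, which gives the first assertion. The second follows by continuity, since $\nu_N<a<\nu_{N+1}$ by \eqref{a}.
\end{proof}

\section{Inverse spectral problem}

We now show that the $N$ negative eigenvalues can be prescribed freely near their values at $\delta=0$.

\begin{theorem}\label{ISP}
The functions $\omega_1,\dots,\omega_N\in C_0^\infty(0,1)$ can be chosen so that $\delta\mapsto\mu=(\mu_1,\dots,\mu_N)$ is a diffeomorphism of a neighbourhood of the origin onto an open set $\Gamma\subset\RR^N$.
\end{theorem}

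\begin{proof}
For $\sigma\in C_0^\infty(0,1)$, let a dot denote the derivative at $\tau=0$ along the family $\omega(p)=bp+\tau\sigma(p)$. The columns of the Jacobian matrix at $\delta=0$ are the vectors $\dot\mu$ for $\sigma=\omega_1,\dots,\omega_N$. It is therefore enough to show that the vectors $\dot\mu$ span $\RR^N$ as $\sigma$ varies.

We have $\dot u''+b\dot u=-\sigma(u_0)$ and $\dot u(0)=\dot u(d)=0$. Multiplying by $u_0=-u_0''/b$ and integrating by parts, we get
\[
\dot u'(d)=-\int_0^d\sigma(u_0)u_0\,dz=-\frac1b\int_0^d\sigma'(u_0)(u_0')^2\,dz .
\]
Moreover, $\dot\kappa=-b^3\dot u'(d)$, because $u_0'(d)=1/b$. Differentiating \eqref{SL} and integrating against $\sin\nu_jz$ now gives
\begin{equation}\label{var}
-\frac d2\,\dot\mu_j=\int_0^d\sigma'(u_0)\sin^2\nu_jz\,dz+\dot\kappa
=\int_0^d\sigma'(u_0)\bigl[\sin^2\nu_jz+b^2(u_0')^2\bigr]dz .
\end{equation}
Suppose that $\gamma\in\RR^N$ is orthogonal to every $\dot\mu$. Then, for all $\sigma$,
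\begin{equation}\label{orth}
\int_0^d\sigma'(u_0)f\,dz=0,\qquad\text{where}\quad
f(z)=\sum_{j=1}^N\gamma_j\bigl[\sin^2\nu_jz+b^2u_0'(z)^2\bigr].
\end{equation}
We must prove that $\gamma=0$.

Only the set where $0<u_0<1$ contributes to \eqref{orth}. To describe it, consider the consecutive minimum points
\[
c_m=(N-\tfrac12-2m)\pi/a,\qquad m=0,\dots,M,\quad M=\lfloor N/2\rfloor,
\]
of the sinusoid $u_0$ on $\RR$. The point $c_0$ is the highest minimum point below $d$, and $c:=c_M$ satisfies $|c|=\pi/(2a)$. We have
\[
u_0(c_m\pm s)=P(s):=-\frac{\cos as}{|\sin ad|},
\]
and $P$ maps $I=(\pi/(2a),\,d-c_0)\subset(0,\pi/a)$ diffeomorphically onto $(0,1)$. The interval $c_0+I$ ends at $d$, while $c-I$ and $c+I$ lie on opposite sides of $0$. Thus $\{z\in(0,d):0<u_0(z)<1\}$ consists of the mirror pairs $c_m\pm I$, $0\le m<M$, and the single interval $c+I$. Hence \eqref{orth} reads
\[
\int_I\sigma'(P(s))h(s)\,ds=0,\qquad
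h(s)=f(c+s)+\sum_{m=0}^{M-1}\bigl[f(c_m+s)+f(c_m-s)\bigr].
\]
The integrand is $(\sigma\circ P)'\,h/P'$, and $\sigma\circ P$ is an arbitrary test function on $I$. So $h/P'$ is constant, that is, $h(s)=C\sin as$ on $I$. By analyticity this holds for all real $s$.

Now take the odd part. The mirror pairs are even in $s$, and so is $u_0'(c+s)^2$. What remains is
\[
2C\sin as=h(s)-h(-s)=\sum_{j=1}^N\gamma_j\sin(2\nu_jc)\sin(2\nu_js).
\]
The positive frequencies $a,2\nu_1,\dots,2\nu_N$ are distinct, since $2\nu_jd$ is a multiple of $\pi$ and $ad$ is not. Therefore $\gamma_j\sin(2\nu_jc)=0$ for every $j$. As $0<|2\nu_jc|=\pi\nu_j/a<\pi$, we conclude that $\gamma=0$.
\end{proof}

A formula of the type \eqref{var}, and the passage to one interval of monotonicity of $u_0$, appear in \cite[Sect.~3]{KL}. There the sum over all the intervals is evaluated, which the parity argument makes unnecessary.

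\section{Existence of $N$-modal waves}

Fix $\omega_1,\dots,\omega_N$ and $\Gamma$ as in Theorem~\ref{ISP}, with $\Gamma$ so small that Proposition~\ref{spec} applies. From now on the parameter is $\mu\in\Gamma$, and we write $\omega(p;\mu)$, $u(z;\mu)$ and $r(\mu)$ for the quantities in \eqref{stream} and \eqref{vort}. Let $\mu^*\in\Gamma$ be any point whose modes have a common period $\Lambda$:
\begin{equation}\label{k}
k_j:=\sqrt{|\mu_j^*|}=2\pi n_j/\Lambda,\qquad n_j\in\mathbb N,\quad j=1,\dots,N.
\end{equation}
We call $\mu^*$ \emph{non-resonant} if for each $j$ there is a positive integer $q_j$ that divides all $n_i$ with $i\ne j$ but does not divide $n_j$. Such points are dense in $\Gamma$. Indeed, take distinct primes $q_1,\dots,q_N$ with product $q$, and integers $n_j\equiv q/q_j\pmod q$. The resulting values of each $k_j$ form a grid of step $2\pi q/\Lambda$, and $\Lambda$ may be arbitrarily large.

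The \emph{amplitudes} of an even $\Lambda$-periodic wave are the Fourier coefficients
\begin{equation}\label{amp}
A_j=\frac2\Lambda\int_0^\Lambda\eta(x)\cos k_jx\,dx,\qquad j=1,\dots,N.
\end{equation}
The wave is \emph{small} if the $C^{2,\alpha}$-norms of $\eta-d$ and $\psi(x,z\eta/d)-u(z;\mu)$ are less than a sufficiently small constant, which does not depend on the amplitudes.

\begin{theorem}\label{main}
Let $N\ge1$ and $d>0$, and let $\mu^*\in\Gamma$ satisfy \eqref{k}. There are constants $\beta,\epsilon>0$ and a smooth map $t\mapsto\mu(t)\in\Gamma$, defined on
\[
E=\{t\in\RR^N:\ 0<|t|<\beta,\ \ |t|^2\le\epsilon|t_j|\ \text{ for } j=1,\dots,N\},
\]
such that the following holds for every $t\in E$. Problem \eqref{P} with the vorticity $\omega(p;\mu(t))$ and the Bernoulli constant $r=[u'(d;\mu(t))^2+2d]/3$ has exactly one small, even, $\Lambda$-periodic solution with amplitudes $t_1,\dots,t_N$. Its profile satisfies
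\begin{equation}\label{profile}
\eta(x)=d+t_1\cos k_1x+\dots+t_N\cos k_Nx+O(|t|^2)\quad\text{in } C^{2,\alpha}(\RR).
\end{equation}
If $\mu^*$ is non-resonant, then $E$ can be replaced by the whole cube $[-\beta,\beta]^N$, and $\mu(0)=\mu^*$.
\end{theorem}

This contains Theorem~4.1 of \cite{KL}. As in the proof given there, uniqueness refers to small solutions with given coordinates $t_j$. The fixed point argument of \cite{KL} defines $\mu(t)$ on $E$, whereas the statement there has $\mu(t)$ smooth on a cube. Any non-resonant choice of $\mu^*$ gives this as well, and it gives a wave for every $t$ in the cube.

\subsection{Functional-analytic setup}

All functions below are even and $\Lambda$-periodic in $x$. With this convention, put
\[
X=\{\Phi\in C^{2,\alpha}(\bar S):\Phi(x,0)=0\},\qquad
Y=C^{0,\alpha}(\bar S)\times C^{1,\alpha}(\RR).
\]
We need one fact from Schauder theory (see \cite{ADN} and \cite[Ch.~6]{GT}), namely the unique solvability of the Poisson equation with Dirichlet data on one side of the strip and Neumann data on the other:
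\begin{equation}\label{Sch}
\Phi\mapsto(\Delta\Phi,\ \Phi_z|_{z=d})\quad\text{is an isomorphism of $X$ onto $Y$.}
\end{equation}

Let $\mu$ be near $\mu^*$, let $u=u(\cdot\,;\mu)$, and let $u^{-1}$ be the local inverse of $u$ with $u^{-1}(1)=d$. To a small $\Phi\in X$ we assign
\begin{equation}\label{ansatz}
\eta(x)=u^{-1}\bigl(1-\Phi(x,d)\bigr),\qquad
\psi(x,y)=u(y)+\Phi\bigl(x,yd/\eta(x)\bigr).
\end{equation}
This is a nonlinear version of the change of unknown used in \cite{EEW,KL}. It gives $\psi=0$ on the bottom and $\psi=1$ on the surface. Conversely, every small pair $(\psi,\eta)$ with these boundary values comes from the small function $\Phi=\psi(x,z\eta/d)-u(z\eta/d)$. With $r=r(\mu)$, the other two equations in \eqref{P} become $\F(\Phi;\mu)=0$, where $\F=(\F_1,\F_2)$ and
\begin{align*}
\F_1&=\Bigl(\partial_x-\frac{z\eta_x}{\eta}\partial_z\Bigr)^2\Phi+\frac{d^2}{\eta^2}\Phi_{zz}
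+\omega\bigl(u(z\eta/d)+\Phi\bigr)-\omega\bigl(u(z\eta/d)\bigr),\\
\F_2&=\frac1{2u'(d)}\Bigl[(1+\eta_x^2)\Bigl(u'(\eta)+\frac d\eta\Phi_z(x,d)\Bigr)^2+2\eta-3r(\mu)\Bigr].
\end{align*}
H\"older spaces are algebras on which $C^\infty$ functions act smoothly by composition. Hence $\F$ is a smooth map from a neighbourhood of $(0,\mu^*)$ in $X\times\Gamma$ to $Y$. Clearly $\F(0;\mu)=0$. Since $u''(d)=-\omega(1)$ and
\begin{equation}\label{eta}
\eta=d-\Phi(\cdot,d)/u'(d)+O(\|\Phi\|_X^2),
\end{equation}
the terms of $\F$ linear in $\Phi$ are exactly the operator $L=L_\mu$ of \eqref{L}.

Put $e_j=\cos(k_jx)\,\phi_j(z;\mu)$ for $j=1,\dots,N$. The wave number here is fixed, while the eigenfunction moves with $\mu$. Regard the vector of amplitudes \eqref{amp} as a smooth function $A(\Phi;\mu)$. It vanishes at $\Phi=0$, and we denote its derivative there by $A'_\mu$. By \eqref{SL}, \eqref{norm} and \eqref{eta},
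\begin{equation}\label{diag}
L_\mu e_j=(\mu_j^*-\mu_j)(e_j,0),\qquad A'_\mu e_j=\mathbf 1_j,
\end{equation}
where $\mathbf 1_j$ is the $j$th coordinate vector of $\RR^N$.

\subsection{The reduction to a finite-dimensional system}

As in \cite{EEW,EW}, we apply the Lyapunov--Schmidt method directly to the full problem. Thanks to \eqref{diag}, there is no determinant to compute. We introduce an auxiliary unknown $\xi\in\RR^N$ and consider the system
\begin{equation}\label{ext}
\F(\Phi;\mu)=\sum_{j=1}^N\xi_j\,(e_j,0),\qquad A(\Phi;\mu)=t .
\end{equation}
Its solutions with $\xi=0$ are precisely the waves with amplitudes $t$.

\begin{lemma}\label{red}
For $(t,\mu)$ near $(0,\mu^*)$, system \eqref{ext} has exactly one solution $(\Phi,\xi)$ in a fixed neighbourhood of the origin in $X\times\RR^N$. It is smooth in $(t,\mu)$ and, uniformly in $\mu$,
\begin{equation}\label{exp}
\Phi=\sum_{j=1}^Nt_je_j+O(|t|^2),\qquad \xi_j=(\mu_j^*-\mu_j)t_j+g_j(t,\mu),
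\end{equation}
where $|g_j|+|\nabla_\mu g_j|\le C|t|^2$.
\end{lemma}

\begin{proof}
The linearization of \eqref{ext} at $(\Phi,\xi)=0$ is
\[
K_\mu(\Phi,\xi)=\Bigl(L_\mu\Phi-\sum_j\xi_j(e_j,0),\ A'_\mu\Phi\Bigr),\qquad
K_\mu:X\times\RR^N\to Y\times\RR^N .
\]
It differs by a compact operator from the map $(\Phi,\xi)\mapsto(\Delta\Phi,\Phi_z|_{z=d},\xi)$, which is an isomorphism by \eqref{Sch}. So $K_\mu$ is invertible whenever it is injective.

Let $\mu=\mu^*$ and $K_\mu(\Phi,\xi)=0$. The functions $w=\cos(kx)\phi_i(z)$, with $k=2\pi n/\Lambda$, $n\ge0$ and $i\ge1$, form an orthogonal basis for the even $L^2$ functions on a period of $S$. They satisfy the same boundary conditions as $\Phi$, so Green's formula gives
\[
-(k^2+\mu_i)\langle\Phi,w\rangle=\sum_j\xi_j\langle e_j,w\rangle .
\]
By Proposition~\ref{spec}, the factor $k^2+\mu_i$ vanishes exactly when $w$ is one of $e_1,\dots,e_N$. These choices of $w$ give $\xi=0$, and the others then show that $\Phi$ is a linear combination of the $e_j$. Since $A'_\mu\Phi=0$, \eqref{diag} yields $\Phi=0$.

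Thus $K_\mu$ is invertible at $\mu^*$, and hence near it. The implicit function theorem provides a unique smooth solution of \eqref{ext}, which by uniqueness vanishes at $t=0$. Its derivative in $t_j$ at $t=0$ is $K_\mu^{-1}(0,\mathbf 1_j)$, and by \eqref{diag} this equals $(e_j,(\mu_j^*-\mu_j)\mathbf 1_j)$. So $g_j$ and $\nabla_tg_j$ vanish at $t=0$ for every $\mu$, and so do their derivatives in $\mu$. Taylor's formula gives the stated estimates.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

It remains to choose $\mu$ so that $\xi=0$. By \eqref{exp}, it suffices to solve
\begin{equation}\label{fix}
\mu_j=\mu_j^*+G_j(t,\mu),\qquad G_j=g_j/t_j,\qquad j=1,\dots,N.
\end{equation}
As in \cite{KL}, we use the contraction principle. Fix a small closed ball $B\subset\Gamma$ centred at $\mu^*$. The inequalities $|t|<\beta$, $|t|^2<2\epsilon\min_j|t_j|$ define an open set containing $E$. For small $\beta$, Lemma~\ref{red} gives $|G_j|+|\nabla_\mu G_j|\le2C\epsilon$ for $t$ in this set and $\mu\in B$. If $\epsilon$ is small, the right-hand side of \eqref{fix} is therefore a contraction of $B$ into its interior. Its fixed point $\mu(t)$ is smooth in $t$ by the implicit function theorem.

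For $\mu=\mu(t)$, formula \eqref{ansatz} gives a small solution of \eqref{P} with amplitudes $t$. The expansion \eqref{profile} follows from \eqref{exp}, \eqref{eta} and \eqref{norm}. Any other small solution with the same vorticity, Bernoulli constant and amplitudes solves \eqref{ext} with $\xi=0$, so it coincides with this one by Lemma~\ref{red}.

Finally, let $\mu^*$ be non-resonant. We restrict the problem to a shorter period, a device used for two and three modes in \cite{EEW,EW}; see \cite{S} for an abstract version. Fix $j$. The wave numbers of the period $\Lambda/q_j$ include all $k_i$ with $i\ne j$, but not $k_j$. Hence the proof of Lemma~\ref{red} applies to functions of this period, with $\xi_j$ and the equation $A_j=t_j$ left out. The solution so obtained has $A_j=0$ because of its period, so it solves the full system \eqref{ext} with $t_j=0$ and $\xi_j=0$. By uniqueness, $g_j=0$ on the hyperplane $t_j=0$ near $(0,\mu^*)$. Consequently
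\[
G_j(t,\mu)=\int_0^1(\partial_{t_j}g_j)(t_1,\dots,\theta t_j,\dots,t_N,\mu)\,d\theta
\]
is smooth in a full neighbourhood of $(0,\mu^*)$ and vanishes at $t=0$. Thus $|G_j|+|\nabla_\mu G_j|=O(|t|)$. For small $B$ and $\beta$, the preceding argument then applies to all $t\in[-\beta,\beta]^N$, and it gives $\mu(0)=\mu^*$. \qed

\end{document}
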